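\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
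\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On the continuity problem in algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabber's rigidity theorem implies that the mod $p$ algebraic $K$-theory of an $I$-adically complete ring $R$ is the limit of that of the quotients $R/I^s$, provided $p$ is invertible in $R$. The continuity problem asks what happens for other coefficients. We solve it for all Noetherian rings. Continuity modulo a prime $p$ holds if and only if all residue fields of characteristic $p$ outside $V(I)$ have finite $p$-rank. Integral continuity holds if and only if $I$ is nilpotent.

Along the way we show that a Noetherian domain of characteristic $p$ which is complete along a non-zero ideal is $F$-finite as soon as its fraction field is.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

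Let $R$ be a commutative ring which is complete with respect to an ideal $I$, for instance $\Z_p$ or a power series ring $k[[t]]$. Finitely generated projective $R$-modules and their automorphisms can be reconstructed from their reductions modulo the powers of $I$. The \emph{continuity problem} asks whether the same is true of the connective $K$-theory spectrum, that is, whether
\begin{equation}\label{eq:cont}
K(R) \lto \lim_s K(R/I^s)
\end{equation}
is an equivalence, at least with finite coefficients; see \cite[\S 6.3]{Mor19} and \cite[\S 5]{CMM}. If it is an equivalence modulo a prime $p$, we call the pair $(R,I)$ \emph{$p$-continuous}.

When $p$ is invertible in $R$, this property follows from Gabber rigidity \cite{Gabber}. At the residue characteristic it was established for discrete valuation rings of mixed characteristic by Suslin and Panin \cite{Suslin,Panin}, and for power series over a perfect field by Dundas \cite{Dundas}. Geisser and Hesselholt \cite{GHa,GHb} and Morrow \cite{Mor19} treated classes of rings of higher dimension. The most general results for Noetherian rings are due to Clausen, Mathew, and Morrow \cite[\S 5]{CMM}: a complete Noetherian pair $(R,I)$ is $p$-continuous if $R/p$ is $F$-finite, i.e.\ has finite Frobenius, and also if $I=(p)$.

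These are sufficient conditions, and they leave open which pairs are $p$-continuous. The following example shows that some hypothesis is needed. Recall that the \emph{$p$-rank} of a field $k$ of characteristic $p$ is the dimension of its space $\Omega_k$ of absolute K\"ahler differentials.

\begin{ex}\label{ex:intro}
Let $k$ have infinite $p$-rank, and choose $a_1,b_1,a_2,b_2,\ldots\in k$ with linearly independent differentials. Differentiating the coefficients of power series gives compatible maps
\[
K_2(k[t]/t^s)/p \lto \Omega^2_k\otimes_k k[t]/t^s, \qquad \{f,g\}\mapsto \frac{df}{f}\wedge\frac{dg}{g}.
\]
An element of $K_2(k[[t]])$ is a sum of finitely many symbols, say $m$. The coefficient of $t^j$ in its image is then a sum of at most $m(j+1)$ decomposable forms. On the other hand, the series
\[
\sum_{n\geq 1}\ \sum_{i=1}^{r_n}\ \{1+a_it^n,\,1+b_it^n\}
\]
converges in $\lim_s K_2(k[t]/t^s)$ for every sequence $(r_n)$. The coefficient of $t^{2n}$ in its image is $\sum_{i\leq r_n} da_i\wedge db_i$ plus a form depending only on $r_1,\dots,r_{n-1}$. If the $r_n$ grow quickly enough, the series therefore does not come from $K_2(k[[t]])$, even modulo $p$.
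\end{ex}

The example depends on a coefficient field and on explicit knowledge of the residue field. We show that the underlying phenomenon occurs for every Noetherian pair: if \eqref{eq:cont} is surjective on $\pi_2$, then it kills all sufficiently long symbols whose entries are close to $1$. Such symbols can be detected at points outside $V(I)$, and these points turn out to decide the problem.

\begin{introthm}\label{thmA}
Let $R$ be a Noetherian ring which is complete with respect to an ideal $I$, and let $p$ be a prime number. The following are equivalent.
\begin{enumerate}
\item The map $K(R)\to\lim_s K(R/I^s)$ is an equivalence modulo $p$.
\item For every prime ideal $\fp$ of $R$ with $p\in\fp$ and $I\not\subseteq\fp$, the residue field $\kappa(\fp)$ has finite $p$-rank.
\item The reduced closure of $V(p)\setminus V(I)$ in $\Spec(R)$ is $F$-finite.
\end{enumerate}
\end{introthm}

We do not assume that $R$ is excellent, local, or of finite Krull dimension. For the two most common types of complete rings, the criterion takes the following form.

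\begin{cor}\label{cor:examples}
Let $p$ be a prime number.
\begin{enumerate}
\item A complete Noetherian local ring $(R,\mathfrak m)$ with residue field $k$ of characteristic $p$ is $p$-continuous if and only if $k$ has finite $p$-rank or $R/p$ is Artinian.
\item For a Noetherian ring $A$, the pair $(A[[t]],(t))$ is $p$-continuous if and only if $A/p$ is $F$-finite.
\end{enumerate}
\end{cor}

\begin{rem}
There is a discrete valuation ring $V$ with fraction field $\F_p(x,y)$ and residue field $\F_p$ which is not $F$-finite; see \cite{DS}. The pair $(V[[t]],(t))$ is then not $p$-continuous, although both residue fields of $V$ have finite $p$-rank. So large residue fields on $V(I)$, as in Example~\ref{ex:intro}, are not the only obstruction. In the other direction, $V\times_{\F_p}\F_p[[t]]$ with the ideal generated by $(0,t)$ is $p$-continuous, although the ring is not $F$-finite and the ideal is not nilpotent.
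\end{rem}

Integral continuity is known to fail in basic examples such as $\Z_p$, whose $K_2$ contains a large divisible subgroup. The method used for Theorem~\ref{thmA} shows that it fails in every non-trivial case.

\begin{introthm}\label{thmB}
Let $R$ be a Noetherian ring which is complete with respect to an ideal $I$. The map $K(R)\to\lim_s K(R/I^s)$ is an equivalence if and only if $I$ is nilpotent.
\end{introthm}

The passage from (2) to (3) in Theorem~\ref{thmA} rests on a result in commutative algebra. The ring $V$ above shows that its completeness assumption cannot be dropped.

\begin{introthm}\label{thmC}
Let $D$ be a Noetherian domain of characteristic $p>0$ which is complete with respect to a non-zero ideal. If the fraction field of $D$ has finite $p$-rank, then $D$ is $F$-finite.
\end{introthm}

\subsection*{Outline of the proofs}

Section~\ref{sec:prelim} contains preliminaries. Theorem~\ref{thmC} is proved in Section~\ref{sec:domains} by a diagonal argument. In Section~\ref{sec:descent} we establish a descent property for formal completions along a closed covering of $V(p)$. It reduces the implication from (3) to (1) in Theorem~\ref{thmA} to the $F$-finite case.

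The main new step is the vanishing of long symbols, Theorem~\ref{thm:vanishing}. Surjectivity on $\pi_2$ forces every convergent series of symbols to be a finite sum of symbols after a suitable localization. Divided powers convert this into the local vanishing of long symbols over all $R/I^s$, with a length independent of $s$. This in turn bounds the dimension of the relevant part of $V(I)$, so that sufficiently long products vanish globally and in the limit. Theorems~\ref{thmA} and~\ref{thmB} are deduced in Subsection~\ref{subs:proofs}.

\subsection*{Related work}

Our positive result builds on the rigidity and continuity theorems of \cite{CMM} and on the study of the continuity of topological Hochschild homology by Dundas and Morrow \cite{DM}. Proposition~\ref{prop:square} is a mod $p$ relative of pro-cdh descent for closed coverings \cite{Mor18,KST}. Its proof, which rewrites the terms as completions of a single module, is parallel to the treatment of the cotangent complex in \cite[\S 5]{KellySaitoTamme}.

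Kahn \cite{Kahn} used divided powers to bound symbol lengths in the Milnor $K$-theory of fields from below; see also \cite{Vial}. The passage between a ring and its Nagata ring through extensions of coprime degrees follows Kerz \cite{Kerz}.

\section{Preliminaries on commutative algebra and symbols}\label{sec:prelim}

All rings are commutative, and complete includes separated. We write $K$ for connective and $\KK$ for non-connective $K$-theory. Limits of spectra are homotopy limits.

\subsection{$F$-finiteness and dimension}

We need two standard facts.

\begin{lemma}\label{lem:F-finite}
Let $B$ be a Noetherian ring of prime characteristic $p$.
\begin{enumerate}
\item If $B/\fp$ is $F$-finite for every minimal prime $\fp$, then $B$ is $F$-finite.
\item If $B$ is $J$-adically complete and $B/J$ is $F$-finite, then $B$ is $F$-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), filter the module $B$ by finitely many modules $B/\fq$ with $\fq$ prime. Each $F_*(B/\fq)$ is a finite $B$-module, hence so is $F_*B$. In (2), the module $F_*B/JF_*B=F_*(B/J^{[p]})$ is finite by (1), and $F_*B$ is $J$-adically separated. Now apply \cite[Thm.~8.4]{Matsumura}.
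\end{proof}

\begin{lemma}\label{lem:dimension}
Let $B$ be a Noetherian domain with fraction field $F$, and assume that $\Omega_F$ is finite-dimensional. Then $B$ has finite Krull dimension. If $F$ has characteristic $p>0$, then all residue fields of $B$ have finite $p$-rank.
\end{lemma}

\begin{proof}
In characteristic $0$, the field $F$ has finite transcendence degree $e$ over $\Q$. Its valuations have rank at most $e+1$ by Abhyankar's inequality, so $\dim B\leq e+1$.

In characteristic $p$, let $\fq$ be a prime of height one. By the Krull--Akizuki theorem, $B_\fq$ is dominated by a discrete valuation ring of $F$ whose residue field $L$ is finite over $\kappa(\fq)$. The fundamental inequality for the extension $F/F^p$ gives
\[
[F:F^p]\geq p\,[L:L^p]=p\,[\kappa(\fq):\kappa(\fq)^p].
\]
Thus the $p$-rank drops at each step of a saturated chain of primes. Both claims follow.
\end{proof}

\subsection{Coefficients}\label{subs:coefficients}

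In order to prove Theorems~\ref{thmA} and~\ref{thmB} together, we allow $p$ to be \emph{a prime number or zero} in the rest of this section and in Section~\ref{sec:symbols}. We put $K(A;\Z/p)=K(A)/p$ for $p$ prime and $K(A;\Z/0)=K(A)$, and use the same notation for other $K(A)$-modules. For $p=0$, ``divisible by $p^2$'' means ``zero''. In all cases, $p^2$ annihilates homotopy groups with $\Z/p$-coefficients.

For units $u_i\in A^\times$, the \emph{symbol} $\{u_1,\dots,u_n\}\in K_n(A)$ of \emph{length} $n$ is the product of their classes in $K_1(A)$. We put $\rho=\{-1\}$. This is the image of the Hopf element $\eta$ in the first stable stem, so $\rho^4=0$.

\subsection{Nagata rings and divided powers}

The \emph{Nagata ring} $A(x)$ is the localization of $A[x]$ at the polynomials whose coefficients generate the unit ideal. It is functorial in $A$. We use the following theorem of van der Kallen \cite[\S 1 and Thm.~8.4]{vdK}: for every ring $A$, the group $K_2(A(x))$ is generated by the symbols $\{a,b\}$, subject only to bimultiplicativity and the relations $\{a,b\}=0$ for $a+b\in\{0,1\}$.

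Let $M_*(A)$ be the quotient of the exterior algebra $\bigwedge^*_\Z A(x)^\times$ by the ideal generated by $p$ and the elements $a\wedge b$ with $a+b\in\{0,1\}$. Van der Kallen's theorem gives a natural map
\[
K_2(A(x))/p\lto M_2(A),\qquad \{a,b\}\mapsto a\wedge b.
\]
Elements of the form $a\wedge b$ are called \emph{decomposable}. The negative of a decomposable element is decomposable.

\begin{lemma}\label{lem:divided}
Let $\alpha_1,\dots,\alpha_n\in M_2(A)$ be decomposable. If $\alpha_1+\dots+\alpha_n$ is a sum of fewer than $n$ decomposable elements, then $\alpha_1\wedge\dots\wedge\alpha_n=0$.
\end{lemma}

\begin{proof}
Let $S$ be the even part of $M_*(A)$, a commutative ring. Since $(a\wedge b)\wedge(a\wedge b')=0$, the assignment $(a,b)\mapsto 1+(a\wedge b)T$ is a bimultiplicative map to $S[T]^\times$. Its values have trivial $p$-th power, and it is trivial when $a=b$ or $a+b\in\{0,1\}$. It therefore induces a homomorphism $\gamma\colon M_2(A)\to S[T]^\times$. By assumption, the polynomial $\gamma(\sum_i\alpha_i)=\prod_i(1+\alpha_iT)$ has degree less than $n$.
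\end{proof}

\begin{lemma}\label{lem:five}
Let $\sigma_1,\dots,\sigma_5\in K_*(A(x))$ be symbols such that, for each of them, the wedge product of the entries vanishes in $M_*(A)$. Then $\sigma_1\cdots\sigma_5$ is divisible by $p^2$.
\end{lemma}

\begin{proof}
As $\{a,a\}=\{a,-1\}$, symbols define a ring map $M_*(A)\to K_*(A(x))/(p,\rho)$. So each $\sigma_i$ lies in the ideal $(p,\rho)$. Since $\rho^4=0$, the fifth power of this ideal is contained in $(p^2)$.
\end{proof}

\subsection{Locally divisible classes}

The next two lemmas lead from $A(x)$ back to $A$.

\begin{lemma}\label{lem:nagata}
Suppose that $\sigma\in K_n(A)$ becomes divisible by $p^2$ in $K_n(A(x))$. Given finitely many primes of $A$, there is an element $r\in A$ outside all of them such that $\sigma$ becomes divisible by $p^2$ in $K_n(A[1/r])$.
\end{lemma}

\begin{proof}
Since $K$-theory preserves filtered colimits, $\sigma$ becomes divisible by $p^2$ over $A[x,1/f]$ for some polynomial $f$ whose coefficients generate the unit ideal.

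Define monic polynomials in $\Z[x]$ by $h_1=x$ and $h_{j+1}=1+x^{a_j}h_1\cdots h_j$, where $a_j\geq0$ is chosen so that $\deg h_{j+1}$ is a prime larger than $\deg h_j$. They are pairwise comaximal and have pairwise coprime degrees. Let $r_j\in A$ be the norm of $f$ in the finite free $A$-algebra $A[x]/h_j$. For a prime $\fq$ of $A$, the image of $f$ in $\kappa(\fq)[x]$ is non-zero, hence coprime to almost all $h_j$. So $r_j\notin\fq$ for almost all $j$.

Choose $i\neq j$ such that $r=r_ir_j$ lies outside the given primes. Then $f$ is a unit in $A[1/r][x]/h_i$, so $\sigma$ is divisible by $p^2$ over that ring. Applying the transfer shows that $(\deg h_i)\sigma$ is divisible by $p^2$ in $K_n(A[1/r])$. The same holds for $(\deg h_j)\sigma$, and therefore for $\sigma$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $r_1,\dots,r_m\in A$ generate the unit ideal. Let $\sigma_1,\dots,\sigma_m\in K_*(A)$ be homogeneous of positive degree, with $\sigma_i$ divisible by $p^2$ in $K_*(A[1/r_i])$. Then $\sigma_1\cdots\sigma_m$ annihilates $K_*(A;\Z/p)$.
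\end{lemma}

\begin{proof}
In positive degrees $K_*(A;\Z/p)$ agrees with $\KK_*(A;\Z/p)$, so we may work with the latter. Put $Z_i=V(r_1,\dots,r_i)$. By \cite{TT} there are fibre sequences of $K(A)$-modules
\[
\KK(A\text{ on }Z_i)\lto \KK(A\text{ on }Z_{i-1})\lto \KK(A[1/r_i]\text{ on }Z_{i-1}\setminus Z_i).
\]
The class $\sigma_i$ acts as zero on the homotopy groups with $\Z/p$-coefficients of the right-hand term. By induction, $\sigma_i\cdots\sigma_1z$ lifts to $\KK_*(A\text{ on }Z_i;\Z/p)$ for every $z\in\KK_*(A;\Z/p)$. As $Z_m$ is empty, this proves the lemma.
\end{proof}

\section{Complete domains of finite $p$-rank}\label{sec:domains}

In this section $p$ is prime.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Choose a non-zero element $t$ of the given ideal. Then $D$ is $t$-adically complete. By Lemma~\ref{lem:F-finite} it suffices to show that $B=D/\fq$ is $F$-finite for each prime $\fq$ which is minimal over $t$. Such a prime has height one.

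Let $F$ be the fraction field of $D$, and put $A=D^p$, $\tau=t^p$, and $\fp=\fq\cap A$. The ring $A_\fp\cong D_\fq$ is a one-dimensional Noetherian local domain, so $F^p=A_\fp[1/\tau]$. Since $[F:F^p]$ is finite, $F$ is a countably generated $A_\fp$-module. The same is then true of its submodule $D\otimes_AA_\fp$. Hence there are finitely generated $A$-submodules $N_0\subseteq N_1\subseteq\cdots$ of $D$ with the following property:
\begin{equation}\label{eq:countable}
\text{for each $z\in D$ there are $c\in A\setminus\fp$ and $j\geq0$ with $cz\in N_j$.}
\end{equation}

We denote reduction modulo $\fq$ by a bar. The ring $B$ is a torsion-free module over $\bar A=B^p$, and it has finite rank by Lemma~\ref{lem:dimension}. Suppose it is not finitely generated. Choose a strictly increasing chain $U_0\subsetneq U_1\subsetneq\cdots$ of finitely generated $\bar A$-submodules of $B$ with $U_0$ of full rank. Its union $U$ is not finitely generated.

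We construct elements $x_0,x_1,\ldots$ of $D$ inductively. Given the $x_i$ with $i<j$, put
\[
y_j=\sum_{i<j}\tau^ix_i,\qquad L_j=\{w\in D\mid \tau^jw\in N_j+Ay_j\}.
\]
The $A$-module $L_j$ embeds into $N_j+Ay_j$, so it is finitely generated. Thus $b_j\bar L_j\subseteq U_0$ for some non-zero $b_j\in\bar A$. The module $b_jU\cong U$ is not finitely generated, so it is not contained in $U_j$. We can therefore choose $x_j$ with
\[
\bar x_j\in U\qquad\text{and}\qquad b_j\bar x_j\notin U_j.
\]

Now let $z=\sum_i\tau^ix_i\in D$, and choose $c$ as in \eqref{eq:countable}. Write $z=y_j+\tau^jz_j$, where $\bar z_j=\bar x_j$. For large $j$ we have $\tau^jcz_j=cz-cy_j\in N_j+Ay_j$. This says that $cz_j\in L_j$, so $\bar c\,b_j\bar x_j\in U_0$. Hence $b_j\bar x_j$ lies in
\[
U'=\{u\in U\mid \bar cu\in U_0\}
\]
for all large $j$. Multiplication by $\bar c\neq0$ embeds $U'$ into $U_0$. So $U'$ is finitely generated, and is contained in $U_j$ for all large $j$. This contradicts the choice of $x_j$.
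\end{proof}

\section{Descent for formal completions}\label{sec:descent}

From now on $R$ is a Noetherian ring which is complete with respect to $I$. For an ideal $\fb\subseteq R$ we write
\[
\hK(\fb)=\lim_sK(R/\fb^s;\Z/p).
\]
We denote by $\fa$ the intersection of all primes of $R$ which contain $p$ but not $I$, with $\fa=R$ if there are none. Thus $\Spec(R/\fa)$ is the scheme in Theorem~\ref{thmA}(3), and $V(p)\subseteq V(\fa)\cup V(I)$. These definitions also make sense for $p=0$, but in this section $p$ is prime.

We use two theorems of Clausen, Mathew, and Morrow.

\begin{thm}[{\cite[Thm.~A and Thm.~5.5]{CMM}}]\label{thm:CMM}
Let $J$ be an ideal in a ring $A$.
\begin{enumerate}
\item If $(A,J)$ is henselian, the cyclotomic trace $K(A,J)\to\TC(A,J)$ on relative theories is an equivalence modulo $p$.
\item If $A$ is Noetherian and $J$-adically complete and $A/p$ is $F$-finite, then $(A,J)$ is $p$-continuous.
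\end{enumerate}
\end{thm}

The following lemma is essentially contained in \cite{DM}. We include the argument to make clear that it does not need $F$-finiteness.

\begin{lemma}\label{lem:THH}
For every ideal $\fb\subseteq R$, the map $\THH(R)\to\lim_s\THH(R/\fb^s)$ exhibits its target as the derived $\fb$-completion of the $R$-module $\THH(R)$.
\end{lemma}

\begin{proof}
Put $R_s=R/\fb^s$. All tensor products in this proof are derived, and undecorated ones are over the sphere spectrum. As $R$ is Noetherian, the derived completion is $\lim_s\THH(R)\otimes_RR_s$ \cite[Tag 0922]{stacks}. The map
\[
\THH(R)\otimes_RR_s\simeq R_s\otimes_{R_s\otimes R_s}(R_s\otimes_RR_s)\lto R_s\otimes_{R_s\otimes R_s}R_s=\THH(R_s)
\]
has fibre $R_s\otimes_{R_s\otimes R_s}C_s$, where $C_s$ is the fibre of $R_s\otimes_RR_s\to R_s$. The pro-groups $\{\Tor^R_i(R_s,R_s)\}_s$ vanish for $i>0$ by the Artin--Rees lemma; see \cite{Mor18}. So the connective modules $C_s$ have pro-zero homotopy groups. Their Postnikov filtrations show that the same holds for $R_s\otimes_{R_s\otimes R_s}C_s$. Hence the limit of the fibres vanishes.
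\end{proof}

\begin{prop}\label{prop:square}
The following square is cartesian.
\[
\begin{tikzcd}
K(R;\Z/p)\ar[r]\ar[d]&\hK(I)\ar[d]\\
\hK(\fa)\ar[r]&\hK(\fa+I)
\end{tikzcd}
\]
\end{prop}

\begin{proof}
The kernels of $R\to R/I^s$ and $R/\fa^s\to R/(\fa+I)^s$ are henselian ideals. By Theorem~\ref{thm:CMM}(1), the horizontal fibres do not change if we replace $K$ by $\TC$.

Modulo $p$, the spectrum $\TC$ is the fibre of a natural map $\THH^{h\T}\to\THH^{t\T}$ \cite{NS}. Homotopy fixed points preserve limits, and homotopy orbits for the circle $\T$ preserve sequential limits of connective spectra. The Tate construction therefore also preserves such limits. So it suffices to prove that the analogous square for $\THH$ is cartesian modulo $p$.

By Lemma~\ref{lem:THH}, that square consists of $M=\THH(R)$ and its derived completions along $I$, $\fa$, and $\fa+I$. The fibre of the map from $M$ to its derived $\fb$-completion is $\RHom_R(R\Gamma(\Spec(R)\setminus V(\fb),\cO),M)$. The total fibre of the square is thus
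\[
\RHom_R(R\Gamma(W,\cO),M),\qquad W=\Spec(R)\setminus(V(\fa)\cup V(I)).
\]
Since $p$ is invertible on $W$, this vanishes modulo $p$.
\end{proof}

\begin{cor}\label{cor:sufficient}
If $R/\fa$ is $F$-finite, then $(R,I)$ is $p$-continuous.
\end{cor}

\begin{proof}
Let $R'$ be the $\fa$-adic completion of $R$. It is Noetherian, and $R'/p$ is $F$-finite by Lemma~\ref{lem:F-finite}(2). Since each $R/\fa^s$ is $I$-adically complete, $R'$ is also the $(\fa+I)$-adic completion of $R$. By Theorem~\ref{thm:CMM}(2), the maps from $K(R';\Z/p)$ to $\hK(\fa)$ and to $\hK(\fa+I)$ are equivalences. So the lower horizontal map in Proposition~\ref{prop:square} is an equivalence, and hence so is the upper one.
\end{proof}

\section{Vanishing of long symbols}\label{sec:symbols}

We keep the notation $R$, $I$, $\fa$, and $\hK(I)$, and again allow $p$ to be prime or zero. Since $I$ lies in the Jacobson radical, the elements of $1+I$ are units. The aim of this section is the following result, from which we then deduce the main theorems.

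\begin{thm}\label{thm:vanishing}
Assume that $K_2(R;\Z/p)\to\pi_2\hK(I)$ is surjective. Then there is an integer $N\geq1$ such that every symbol of length at least $N$ with entries in $1+I^N$ maps to zero in $\pi_*\hK(I)$.
\end{thm}

The surjectivity assumption is in force until the end of Subsection~\ref{subs:limit}.

\subsection{Vanishing over Nagata rings}

We first remove the coefficients from the assumption.

\begin{lemma}\label{lem:surjective}
The map $K_2(R)\to\lim_s\,(K_2(R/I^s)/p)$ is surjective.
\end{lemma}

\begin{proof}
The target is a subgroup of $\lim_sK_2(R/I^s;\Z/p)$, which is a quotient of $\pi_2\hK(I)$. So each of its elements comes from some $\xi\in K_2(R;\Z/p)$. This settles the case $p=0$. For $p$ prime, the Bockstein of $\xi$ is an element of $K_1(R)$ which vanishes in every $K_1(R/I^s)$. As $I$ lies in the Jacobson radical, the kernel of $K_1(R)\to K_1(R/I)$ is $1+I$. The Bockstein is therefore a unit congruent to $1$ modulo every $I^s$, so it is trivial. Thus $\xi$ comes from $K_2(R)$.
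\end{proof}

\begin{prop}\label{prop:local}
There is an integer $n\geq1$ such that $u_1\wedge\dots\wedge u_{2n}=0$ in $M_{2n}(R/I^s)$ for all $u_1,\dots,u_{2n}\in1+I^n$ and all $s\geq1$.
\end{prop}

\begin{proof}
Suppose not. Then we can inductively choose integers $n_k,s_k$ and elements $u_{k,1},\dots,u_{k,2n_k}$ of $1+I^{n_k}$, for $k\geq1$, such that
\[
n_k>k+n_1+\dots+n_{k-1},\qquad n_k\geq s_i\ \text{ for } i<k,
\]
and such that $u_{k,1}\wedge\dots\wedge u_{k,2n_k}$ is non-zero in $M_*(R/I^{s_k})$. Put
\[
\xi_k=\sum_{j=1}^{n_k}\{u_{k,2j-1},u_{k,2j}\}\in K_2(R).
\]
This class vanishes in $K_2(R/I^s)$ for $s\leq n_k$. So $\sum_k\xi_k$ defines an element of $\lim_s(K_2(R/I^s)/p)$. By Lemma~\ref{lem:surjective} it is the image of some $\xi\in K_2(R)$. In $K_2(R(x))$, the class $\xi$ is a sum of finitely many symbols, say $m$.

Take $k\geq m$. The $\xi_i$ with $i>k$ vanish over $R/I^{s_k}$. In $M_2(R/I^{s_k})$ we therefore have
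\[
\xi_k=\xi-\xi_1-\dots-\xi_{k-1}.
\]
The right-hand side is a sum of $m+n_1+\dots+n_{k-1}<n_k$ decomposable elements. By Lemma~\ref{lem:divided}, the product $u_{k,1}\wedge\dots\wedge u_{k,2n_k}$ vanishes in $M_*(R/I^{s_k})$, a contradiction.
\end{proof}

We fix such an integer $n$.

\subsection{Bounding the dimension}

To globalize Proposition~\ref{prop:local} with Lemma~\ref{lem:product}, we need open coverings whose size does not depend on $s$. They are provided by the next result.

\begin{prop}\label{prop:dimension}
For every prime $\fq\supseteq\fa+I$, the vector space $\Omega_{\kappa(\fq)}$ is finite-dimensional. Consequently, $R/(\fa+I)$ has finite Krull dimension.
\end{prop}

\begin{proof}
The second claim follows from the first by applying Lemma~\ref{lem:dimension} to the finitely many irreducible components. Suppose that $\Omega_{\kappa(\fq)}$ is infinite-dimensional.

The prime $\fq$ contains a minimal prime of $\fa$, and the latter contains $p$ but not $I$. Choose $t\in I^n$ outside this minimal prime. Let $\fp$ be maximal among the primes contained in $\fq$ which contain $p$ but not $t$. Then $(R/\fp)_\fq[1/t]$ is a field, so the Noetherian local domain $(R/\fp)_\fq$ has dimension one. By Krull--Akizuki, it is dominated by a complete discrete valuation ring $O$ whose residue field $L$ is finite over $\kappa(\fq)$. In $O$ we have $p=0$ and $t\neq0$, and $I$ maps into the maximal ideal $(\pi)$.

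The kernel of $\Omega_{\kappa(\fq)}\otimes L\to\Omega_L$ is finite-dimensional. We can therefore find $a_1,\dots,a_{2n+2}\in R$ whose differentials are linearly independent in $\Omega_L$. Choose derivations $\delta_1,\dots,\delta_{2n+2}$ of $L$ such that $(\delta_ia_j)$ is the identity matrix.

By the Cohen structure theorem, $O=C[[T]]/(f)$, where $C$ is either $L$ or a Cohen ring of $L$, and where $f=0$ in the first case. A Cohen ring is formally smooth over $\Z$ for its adic topology, so in both cases the $\delta_i$ lift to derivations of $C$. Applying the lifts coefficientwise, we obtain derivations $\tilde\delta_i\colon C[[T]]\to O$. Choose lifts of the images of $a_j$ and $t$ to $C[[T]]$. The matrix $(\tilde\delta_ia_j)$ reduces to the identity, so it is invertible over $O$.

The $O$-linear combinations of the $\tilde\delta_i$ which kill both $f$ and $t$ form a module of rank at least $2n$, and they descend to $O$. After renumbering the $a_j$, we thus obtain derivations $\partial_1,\dots,\partial_{2n}\colon R\to O$ with
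\[
\partial_it=0\qquad\text{and}\qquad\det(\partial_ia_j)_{1\leq i,j\leq2n}\neq0.
\]
Since $\partial_i(I^s)\subseteq\pi^{s-1}O$, they induce derivations $(R/I^s)(x)\to(O/\pi^{s-1})(x)$ which kill $x$. The formula
\[
v_1\wedge\dots\wedge v_{2n}\longmapsto\det(\partial_iv_j/v_j)
\]
defines a homomorphism $M_{2n}(R/I^s)\to(O/\pi^{s-1})(x)$. Indeed, $p=0$ in the target, and units $a,b$ with $a+b\in\{0,1\}$ give proportional columns. For $u_j=1+ta_j\in1+I^n$, the image of $u_1\wedge\dots\wedge u_{2n}$ is
\[
t^{2n}\det(\partial_ia_j)/(u_1\cdots u_{2n}).
\]
This is non-zero for large $s$, which contradicts Proposition~\ref{prop:local}.
\end{proof}

\subsection{Passage to the limit}\label{subs:limit}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Choose generators $g_1,\dots,g_e$ of $\fa$. Every prime of $R[1/g_i]$ which contains $p$ also contains $I$. So there is an integer $N_0\geq n$ with
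\[
I^{N_0}R[1/g_i]\subseteq p^2IR[1/g_i]\qquad\text{for all }i.
\]
In this proof, all symbols have entries in $1+I^{N_0}$. Fix $s$, and put $A=R/I^s$. We claim that a symbol $\sigma$ of length $10n$ becomes divisible by $p^2$
\begin{enumerate}
\item[(a)] in $K_*(A(x))$, and
\item[(b)] in $K_*(A[1/g_i])$ for every $i$.
\end{enumerate}
Claim (a) follows from Proposition~\ref{prop:local} and Lemma~\ref{lem:five}. For (b), each entry has the form $1+p^2y$ in $A[1/g_i]$ with $y$ nilpotent. If $p=0$, it equals $1$. If $p$ is prime, it is a $p$-th power, because the binomial series of $(1+p^2Y)^{1/p}$ lies in $\Z[[Y]]$. Since $\sigma$ has at least two entries, (b) follows.

By Proposition~\ref{prop:dimension} there is an integer $d\geq0$ with $\dim R/(\fa+I)\leq d$. Put $\ell=10n(d+1+e)$. This number does not depend on $s$. A symbol of length $\ell$ is a product
\[
\sigma_0\cdots\sigma_d\cdot\sigma'_1\cdots\sigma'_e
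\]
of symbols of length $10n$. Let $Z_0=V(\fa A)\subseteq\Spec(A)$. For $i=0,\dots,d$ in turn, use (a) and Lemma~\ref{lem:nagata} to find $r_i\in A$, not vanishing at any generic point of $Z_i$, such that $\sigma_i$ is divisible by $p^2$ over $A[1/r_i]$. Then set $Z_{i+1}=Z_i\cap V(r_i)$. The dimension drops at each step until the set is empty, so $Z_{d+1}=\emptyset$. In other words, $r_0,\dots,r_d,g_1,\dots,g_e$ generate the unit ideal of $A$.

By (b) and Lemma~\ref{lem:product}, every symbol of length $\ell$ annihilates $K_*(R/I^s;\Z/p)$, and this holds for all $s$. Such a symbol therefore annihilates both outer terms of the Milnor sequence of $K_*(R)$-modules
\[
0\lto{\lim_s}^1K_{*+1}(R/I^s;\Z/p)\lto\pi_*\hK(I)\lto\lim_sK_*(R/I^s;\Z/p)\lto0.
\]
It follows that every symbol of length at least $2\ell$ annihilates $\pi_*\hK(I)$. Applying it to the image of $1\in K_0(R)$ proves the theorem with $N=\max(N_0,2\ell)$.
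\end{proof}

\subsection{Proofs of the main theorems}\label{subs:proofs}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume (1), and let $N$ be as in Theorem~\ref{thm:vanishing}. Then all symbols of length $N$ with entries in $1+I^N$ vanish in $K_N(R;\Z/p)$, and hence in its subgroup $K_N(R)/p$. Let $\fp$ contain $p$ but not $I$, and put $F=\kappa(\fp)$. The Dennis trace and the Hochschild--Kostant--Rosenberg theorem give a homomorphism
\[
K_N(F)/p\lto\mathrm{HH}_N(F/\F_p)\cong\Omega^N_F
\]
which sends $\{u_1,\dots,u_N\}$ to $\pm\, du_1/u_1\wedge\dots\wedge du_N/u_N$. So the differentials of the elements of $1+I^N$ span a subspace of $\Omega_F$ of dimension less than $N$. Choose $t\in I^N\setminus\fp$. The subspace contains $dt$ and $d(ta)=t\,da+a\,dt$ for all $a\in R$, so it is all of $\Omega_F$. This proves (2).

Assume (2), and let $\fp$ be a minimal prime of $\fa$. Then $p\in\fp$ and $I\not\subseteq\fp$. So $R/\fp$ is a domain of characteristic $p$ which is complete with respect to a non-zero ideal, and its fraction field has finite $p$-rank. By Theorem~\ref{thmC} it is $F$-finite. Lemma~\ref{lem:F-finite}(1) now gives (3).

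Finally, (3) implies (1) by Corollary~\ref{cor:sufficient}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In (1), we have $\fa=R$ if $R/p$ is Artinian. Otherwise $R/\fa$ is a complete local ring with residue field $k$. By Lemma~\ref{lem:F-finite}(2), it is $F$-finite if and only if $k$ is. In (2), no minimal prime of $(A/p)[[t]]$ contains $t$, so $R/\fa$ is the reduction of $(A/p)[[t]]$. By Lemma~\ref{lem:F-finite}, it is $F$-finite if and only if $A/p$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $I$ is nilpotent, the tower is eventually constant. Conversely, assume that \eqref{eq:cont} is an equivalence and that some prime $\fp$ does not contain $I$. By Theorem~\ref{thm:vanishing} with $p=0$, there is an $N$ such that all symbols of length $N$ with entries in $1+I^N$ vanish in $K_N(R)$.

Choose $t\in I^N\setminus\fp$. The series $1+\sum_{i\geq1}\varepsilon_it^i$ with $\varepsilon_i\in\{0,1\}$ have distinct images in the domain $R/\fp$. So the image of $1+I^N$ in $F=\kappa(\fp)$ is uncountable. It therefore contains elements $u_1,\dots,u_N$ which are algebraically independent over the prime field $k$ of $F$. Put $F_0=k(u_1,\dots,u_N)$. The iterated boundary map $K_N(F_0)\to K_0(k)=\Z$ along the coordinate hyperplanes sends $\{u_1,\dots,u_N\}$ to $\pm1$, so this symbol has infinite order. As for any field extension, the kernel of $K_N(F_0)\to K_N(F)$ is torsion, by specialization and transfer. Hence the symbol is non-zero in $K_N(F)$, a contradiction. So $I$ is contained in every prime of $R$ and is nilpotent.
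\end{proof}

\begin{rem}
The proofs locate the failure of continuity. If the conditions of Theorem~\ref{thmA} do not hold, then modulo $p$ the map \eqref{eq:cont} is either not surjective on $\pi_2$, or not injective on $\pi_j$ for every large $j$. By Proposition~\ref{prop:dimension}, the first alternative occurs whenever some point of $V(\fa+I)$ has a residue field of infinite $p$-rank.
\end{rem}

\end{document}
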